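\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Cob}{2\mathfrak{Cob}}
\newcommand{\tAnn}{\mathfrak{tAnn}}
\newcommand{\fAnn}{\mathfrak{t^\flat Ann}}
\newcommand{\aTL}{\mathfrak{aTL}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Identities of $2$-cobordism monoids]{A short proof that $2$-cobordism
monoids\\ are non-finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auinger and Volkov proved that the local monoids of the category of
$2$-cobordisms, several of their quotients, and the regular extensions of these
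monoids have no finite identity basis. We give a short elementary proof. The key
observation is that a basis in boundedly many letters would allow one to encode
any finite alphabet by words over one fixed alphabet without creating new
identities, and the pigeonhole principle rules this out. The same argument
applies to monoids of annular type and to cobordism monoids with involution.
\end{abstract}
\maketitle

\section{Introduction}

The elements of a \emph{diagram monoid} are pictures, and they are multiplied by
attaching one picture to another. Examples are the Brauer, Kauffman and
partition monoids, and also the local monoids $\Cob_n$ of the category of
$2$-cobordisms, which consist of compact oriented surfaces with $n$ incoming and
$n$ outgoing boundary circles. Many infinite diagram monoids satisfy nontrivial
identities, so one may ask whether finitely many of their identities imply all
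the others. For the Kauffman monoids of degree at least $3$, the answer is
negative by a result of Auinger, Chen, Hu, Luo and Volkov~\cite{ACHLV}. Auinger
and Volkov \cite[Theorem~5.5]{AV} obtained the negative answer for $\Cob_n$ with
$n\ge1$, for its quotients $\Cob^\circ_n$ and $\PP^{\mathrm d}_n$ with $n\ge2$,
and for the regular extensions of all these monoids. Our purpose is to give a
short proof of their theorem, which appears below as Theorem~\ref{thm:main}.

The proof in \cite{AV} has two parts. The first uses the description of
idempotent partitions from \cite{Detal} and a calculation of genera to find an
identity satisfied by the cobordisms lying over an idempotent partition. The
second applies a criterion from \cite{ACHLV}, and this is where the depth lies.
The criterion rests on Brown's theorem on locally finite
semigroups~\cite{Brown} and on two results of Sapir~\cite{Sapir}, one of which
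bounds and the other constructs finitely generated periodic semigroups in terms
of Zimin words. Sapir's construction is also the engine of recent work such as
\cite{RYZ}.

We use none of these results. For the first part, it is enough to cut a
cobordism in two. For the second, we show that a basis in boundedly many letters
makes a certain substitution reversible: each step of a deduction between
encoded words can be decoded. As the substitution reduces the size of the
alphabet, the pigeonhole principle finishes the proof. Zimin words, Mal'cev
products and local finiteness do not appear. The resulting criterion,
Theorem~\ref{thm:criterion}, is a special case of the one used in \cite{AV}; what
is new is its proof.

Several ingredients are borrowed. The substitution is Sapir's
\cite{Sapir,SapirBook} (see also \cite{ADV,RYZ}), and so is the idea that a few
variables must leave some position in its blocks uncut. He iterates it on one
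alphabet in order to build an infinite semigroup, whereas we use it to transfer
identities between alphabets of different sizes. Factoring a diagram through its
rank is a standard device; Kauffman~\cite{Kauffman} uses it to study idempotents
and powers. Most of the test elements in Section~\ref{sec:fbp} are taken or
adapted from \cite{ACHLV,AV}, and the passage to involutions follows an idea from
\cite{ADPV,Lee}.

Sections~\ref{sec:cob} and~\ref{sec:ann} recall the cobordism and annular
categories and establish the identity we need. Section~\ref{sec:criterion}
proves the criterion, and Section~\ref{sec:fbp} applies it. The proof of the main
theorem consists of Sections~\ref{sec:cob}, \ref{sec:criterion}
and~\ref{sub:main}. The remaining parts show that the same argument gives the
annular and the involutory versions \cite[Theorems~5.13 and~5.29]{AV}. We do not
treat annular monoids with involution, or the finitely based cases found in
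\cite{AV}. Once the categories are defined, the only result we quote is the
completeness theorem of equational logic.

\section{Partition and cobordism categories}\label{sec:cob}

All categories have the non-negative integers as objects. Arrows and morphisms
are composed from left to right. The local monoid of a category $\mathfrak C$ at
$n$ is denoted $\mathfrak C_n$, and its neutral element $1_n$.

\subsection{Partitions}
An arrow $m\to n$ of the \emph{partition category} $\PP$ is a set partition of
$m$ \emph{incoming} vertices $1,\dots,m$ and $n$ \emph{outgoing} vertices
$1',\dots,n'$. To compose $\alpha$ with $\beta$, identify the outgoing vertices of
$\alpha$ with the incoming vertices of $\beta$, call these the \emph{middle}
vertices, and merge overlapping blocks into \emph{clusters}. A cluster containing
only middle vertices is a \emph{dead block}. The other clusters, with their middle
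vertices removed, are the blocks of $\alpha\beta$. Each monoid $\PP_n$ is finite.

A block is \emph{transversal} if it has both incoming and outgoing vertices. The
\emph{rank} of a partition is the number of its transversal blocks; the rank of a
product is at most the rank of either factor. We write $\alpha^*$ for $\alpha$
with the incoming and outgoing vertices interchanged.

\subsection{Cobordisms and their regular extension}
By the classification of surfaces (see \cite{Kock}), a $2$-cobordism $m\to n$
amounts to a triple $(\alpha,g,s)$. Here $\alpha$ partitions the boundary circles
according to the connected components, the \emph{label} $g(B)$ is the genus of
the component belonging to the block $B$, and $s(i)$ is the number of closed
components of genus $i$. The \emph{regular extension} $\ol\Cob$ of $\Cob$,
introduced in \cite{AV}, allows arbitrary integer labels and arbitrary finitely
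supported functions $s\colon\mathbb Z\to\mathbb Z$.

In both categories, $(\alpha,g,s)$ and $(\beta,h,t)$ are composed as follows. A
cluster that is made of $b$ blocks and has $v$ middle vertices gets the label
\begin{equation}\label{eq:label}
(\text{sum of the labels of its $b$ blocks})+v-b+1.
\end{equation}
The blocks of $\alpha\beta$ inherit these labels. The third component is $s+t$,
increased by $1$ at $i$ for each dead block with label $i$. Rule \eqref{eq:label}
says precisely that the Euler characteristics $2-2g(B)-|B|$ of merged blocks add
up. This is why it describes the gluing of surfaces and why it is associative.
Since a cluster is connected, $v-b+1\ge0$.

The maps $(\alpha,g,s)\mapsto(\alpha,g)$ and
$(\alpha,g,s)\mapsto(\alpha,\sum_i s(i))$ respect composition. The images of
$\Cob$ under them are, respectively, the category $\Cob^\circ$ and the
\emph{deformed partition category} $\PP^{\mathrm d}$. The images of $\ol\Cob$ are
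their regular extensions $\ol{\Cob^\circ}$ and $\ol{\PP^{\mathrm d}}$. All six
categories map onto $\PP$.

\subsection{Arrows over an idempotent}
The identity that we need is
\begin{equation}\label{eq:id}
xyxzx\bumpeq xzxyx.
\end{equation}

\begin{Lemma}\label{lem:cut}
Let $\Phi\colon\mathfrak C\to\PP$ be a morphism of categories fixing the objects,
and let $\varepsilon\in\PP_n$ be an idempotent of rank $r$. Suppose that
\begin{enumerate}
\item each arrow in $\varepsilon\Phi^{-1}$ is a product of an arrow $n\to r$ and
an arrow $r\to n$;
\item the monoid $1_r\Phi^{-1}$ is commutative.
\end{enumerate}
Then the semigroup $\varepsilon\Phi^{-1}$ satisfies \eqref{eq:id}.
\end{Lemma}

\begin{proof}
Take $\mathbf x,\mathbf y,\mathbf z\in\varepsilon\Phi^{-1}$ and write
$\mathbf x=\mathbf{ab}$ as in (1). Put $\alpha:=\mathbf a\Phi$ and
$\beta:=\mathbf b\Phi$. The rank of $\alpha$ is at least $r$, so its $r$ outgoing
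vertices lie in $r$ distinct transversal blocks. Hence $\alpha^*\alpha=1_r$, and
dually $\beta\beta^*=1_r$. We may therefore cancel $\alpha$ and $\beta$ in
\[
\alpha\cdot(\mathbf{bya})\Phi\cdot\beta=\varepsilon^3=\varepsilon=\alpha\beta
\]
to get $(\mathbf{bya})\Phi=1_r$. Likewise $(\mathbf{bza})\Phi=1_r$. By (2),
\[
\mathbf{xyxzx}=\mathbf a(\mathbf{bya})(\mathbf{bza})\mathbf b
=\mathbf a(\mathbf{bza})(\mathbf{bya})\mathbf b=\mathbf{xzxyx}.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:cob}
Let $\Phi\colon\ol\Cob\to\PP$ be the morphism $(\alpha,g,s)\mapsto\alpha$. For
every idempotent $\varepsilon\in\PP_n$, the semigroup $\varepsilon\Phi^{-1}$
satisfies \eqref{eq:id}.
\end{Prop}

\begin{proof}
Let $T_1,\dots,T_r$ be the transversal blocks of $\varepsilon$, and let
$\mathbf x=(\varepsilon,g,s)$. Split each $T_i$ into two blocks: its incoming
vertices together with $i'$, labeled $g(T_i)$, and its outgoing vertices together
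with $i$, labeled $0$. Let $\mathbf a\colon n\to r$ consist of the former blocks,
the purely incoming blocks of $\mathbf x$ with their labels, and $s$. Let
$\mathbf b\colon r\to n$ consist of the latter blocks, the purely outgoing blocks
of $\mathbf x$ with their labels, and the zero function. When we form
$\mathbf{ab}$, no block dies and $v-b+1=0$ for each cluster, so
$\mathbf{ab}=\mathbf x$. For the same reason, arrows over $1_r$ are multiplied by
adding their second and their third components, so they commute.
Lemma~\ref{lem:cut} applies.
\end{proof}

\section{Annular categories}\label{sec:ann}

This section is needed only for Section~\ref{sub:ann}. We recall the relevant
definitions from \cite[Section~3]{AV}.

An arrow $m\to n$ of the \emph{topological annular category} $\tAnn$ is an isotopy
class of finite families of disjoint curves in an annulus. The curves are
\emph{circles} and \emph{strings}, and the strings pair off $m$ points on the
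outer and $n$ points on the inner boundary. Diagrams are composed by nesting the
annuli. The strings induce a partition, whose rank is the \emph{rank} of the
diagram.

A diagram of positive rank is determined by its strings together with a label for
each region that they bound. The label records the arrangement of circles in the
region. It belongs to the free commutative unary monoid on the empty set, where
addition is juxtaposition and the unary operation is encircling. In a product,
the labels of merged regions are added, and a newly formed circle encircles the
label of its interior. In the regular extension $\ol\tAnn$ these labels are taken
from the free abelian unary group on the empty set. The labels of arrows of rank
$0$ will play no role.

The quotient $\fAnn$ remembers only the number of contractible circles in each
region. The \emph{affine Temperley--Lieb categories} $\aTL^{\mathrm d}$, $\aTL$ and
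$\aTL^{\mathrm e}$ remember the strings and, respectively, the numbers of
contractible and of non-contractible circles, the latter number only, and nothing
more. Their regular extensions allow these numbers to be negative.

The diagrams $n\to n$ drawn in a rectangle form a monoid $\LL_n$. Adding one
transversal string embeds it in $\tAnn_{n+1}$, and $\LL^\flat_n$ is its image in
$\fAnn_{n+1}$. Finally, $\tAnn^\circ_n$ and $\fAnn^\circ_n$ are the Rees quotients
of $\tAnn_n$ and $\fAnn_n$ over the ideal of arrows of rank $0$. For odd $n$ there
are no such arrows, and the superscript $^\circ$ changes nothing. The same
constructions apply to the regular extensions.

\begin{Prop}\label{prop:ann}
Each of the monoids $\ol{\aTL^{\mathrm d}_n}$ and $\ol{\tAnn^\circ_n}$, $n\ge1$, has
a morphism to a finite monoid under which the inverse images of idempotents
satisfy \eqref{eq:id}.
\end{Prop}

\begin{proof}
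Map the first monoid to $\PP_n$, and the second to the Rees quotient of $\PP_n$
over the partitions of rank $0$. In the second case the inverse image of zero has
at most one element. For all other idempotents we check the conditions of
Lemma~\ref{lem:cut}.

A diagram of rank $r$ can be cut along a curve that goes once around the annulus,
crosses each transversal string once, and misses the other strings. Give the
outer piece all circle counts, or the labels of all regions that are cut. This
proves (1).

If $r>0$, an arrow over $1_r$ consists of $r$ strings with a common winding
number, together with a count of contractible circles or a label for each of the
$r$ regions. Composing two such arrows creates no circles and adds these data
componentwise. If $r=0$, we are in $\ol{\aTL^{\mathrm d}_0}\cong\mathbb Z^2$. This
proves (2).
\end{proof}

\section{A sufficient condition for non-finite basedness}\label{sec:criterion}

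\subsection{Identities and deductions}
Words may be empty, and powers of a word or an element include the zeroth power.
A monoid $\M$ \emph{satisfies} the identity $u\bumpeq v$, written
$\M\models u\bumpeq v$, if the words $u$ and $v$ take the same value whenever their
letters are replaced by elements of $\M$. Since $\M$ has a neutral element,
satisfied identities remain so when arbitrary words, even empty ones, are
substituted for letters.

A \emph{basis} of $\M$ is a set of semigroup identities of $\M$ that implies all of
them. Birkhoff's completeness theorem \cite[Chapter~II, \S14]{BS} says that the
two sides of any semigroup identity of $\M$ are then connected by a finite
sequence of steps
\begin{equation}\label{eq:step}
s\cdot u\varphi\cdot t\ \longrightarrow\ s\cdot v\varphi\cdot t,
\end{equation}
where $s,t$ are words, $\varphi$ is a substitution, and $u\bumpeq v$ or
$v\bumpeq u$ belongs to the basis. We allow $\varphi$ to erase letters, so
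everything below applies to bases of monoid identities as well.

We say that $\M$ has \emph{infinite axiomatic rank} if there is no $k$ such that
$\M$ has a basis whose identities involve at most $k$ letters each. Such a monoid
is non-finitely based.

\begin{Def}
A monoid $\M$ \emph{preserves alternation} if every word $w$ in the letters $x,y$
such that $\M\models(xy)^i\bumpeq w$ for some $i\ge0$ is a power of $xy$.
\end{Def}

Let $L$ and $R$ be disjoint sets of letters. Call a word
\emph{$(L,R)$-alternating} if it becomes a power of $xy$ when the letters in $L$
are replaced by $x$, those in $R$ by $y$, and all others are erased. If $\M$
preserves alternation and one side of an identity of $\M$ is
$(L,R)$-alternating, then so is the other side.

\subsection{Encoding and decoding}
Fix $k\ge1$ and put $p:=2k+4$. For a set $Q$ with $q$ elements, consider the
alphabets
\[
A:=Q\times Q\quad\text{and}\quad B:=B_1\cup\dots\cup B_p,
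\quad\text{where } B_i:=\{a_i\mid a\in Q\}
\]
are disjoint copies of $Q$. Thus $|A|=q^2$ and $|B|=pq$. Sapir's substitution
$\gamma$ sends each letter $(a,b)\in A$ to the \emph{codeword}
\[
(a,b)\gamma:=a_1b_2a_3b_4\cdots a_{p-1}b_p.
\]

\begin{Lemma}\label{lem:closed}
Suppose that $\M$ preserves alternation. If one side of an identity of $\M$ is a
product of codewords, then so is the other side.
\end{Lemma}

\begin{proof}
Every codeword is alternating for each of the following pairs:
\begin{enumerate}
\item $(\{z\},\varnothing)$, where $z$ is a letter outside $B$;
\item $(B_i,B_j)$, where $1\le i<j\le p$;
\item $(\{a_i\},\{a_{i+2}\})$, where $a\in Q$ and $1\le i\le p-2$.
\end{enumerate}
Hence both sides of the identity are alternating for all these pairs. It remains
to show that any non-empty word $w$ with this property is a product of codewords.

By (1), $w$ is a word over $B$. By (2), the indices of its letters read
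$1,2,\dots,p$, repeated a whole number of times. Consider its prefix of length
$p$. If the letter in position $i+2$ of this prefix is $a_{i+2}$, then by (3) the
letter $a_i$ occurs earlier, and it can only be in position $i$. So the prefix is
a codeword. The rest of $w$ is again alternating for all the pairs, and induction
on the length completes the proof.
\end{proof}

Call a substitution $\theta$ of non-empty words for the letters of some alphabet
\emph{faithful} for $\M$ if $\M\models w\theta\bumpeq w'\theta$ implies
$\M\models w\bumpeq w'$, for all non-empty words $w,w'$ over that alphabet.

\begin{Lemma}\label{lem:decode}
Suppose that $\M$ preserves alternation and has a basis whose identities involve
at most $k$ letters each. Then $\gamma$ is faithful for $\M$.
\end{Lemma}

\begin{proof}
Let $\M\models w\gamma\bumpeq w'\gamma$. By Lemma~\ref{lem:closed}, every word in a
sequence of steps \eqref{eq:step} from $w\gamma$ to $w'\gamma$ is a product of
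codewords. As $\gamma$ is injective on words, it suffices to treat a single step:
\[
w\gamma=s\cdot u\varphi\cdot t,\qquad w'\gamma=s\cdot v\varphi\cdot t,
\]
where $\M\models u\bumpeq v$ and $uv$ involves at most $k$ letters.

Consider $s$ and the words $x\varphi$, where $x$ occurs in $uv$. These are at most
$k+1$ words, while there are $k+2$ odd indices below $p$. Choose an odd $i<p$ such
that none of these words ends with a letter from $B_i$.

For a word $f$ over $B$, define a word $f\delta$ over $A$ by reading $f$ from left
to right and writing down $(a,b)$ for each factor of the form $a_ib_{i+1}$. Then
$w\gamma\delta=w$ and $w'\gamma\delta=w'$. Also $(ff')\delta=f\delta\cdot f'\delta$
whenever $f$ does not end with a letter from $B_i$. Therefore, for the
substitution $\psi\colon x\mapsto x\varphi\delta$, we have
\[
w=s\delta\cdot u\psi\cdot t\delta,\qquad w'=s\delta\cdot v\psi\cdot t\delta.
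\]
Since $\M$ is a monoid satisfying $u\bumpeq v$, it satisfies $w\bumpeq w'$.
\end{proof}

\subsection{The condition}

\begin{Thm}\label{thm:criterion}
Let $\Phi\colon\N\to\F$ be a morphism from a monoid to a finite monoid such that
$\varepsilon\Phi^{-1}$ satisfies \eqref{eq:id} for every idempotent
$\varepsilon\in\F$. If a monoid $\M$ satisfies all identities of $\N$ and preserves
alternation, then $\M$ has infinite axiomatic rank.
\end{Thm}

\begin{proof}
Suppose that $\M$ has a basis whose identities involve at most $k$ letters each.
By Lemma~\ref{lem:decode}, for every $q$ there is a faithful substitution from
$q^2$ letters to words in $pq$ letters. If $q\ge p+2$, then $pq<(q-1)^2$.
Compositions of faithful substitutions are faithful. So, by induction on $q$,
every finite alphabet admits a faithful substitution $\theta$ by words over one
fixed alphabet with $r:=(p+1)^2$ letters.

There are only finitely many functions $\F^r\to\F$. Starting from a large enough
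alphabet, we therefore find three distinct letters $x,y,z$ such that the words
$x\theta$, $y\theta$, $z\theta$ define the same function $\F^r\to\F$. Choose
$m\ge2$ such that all $m$th powers in $\F$ are idempotent. Under any evaluation in
$\N$, the words $(x^m)\theta$, $(x^{m-1}y)\theta$ and $(x^{m-1}z)\theta$ take their
values in the inverse image of a single idempotent. By \eqref{eq:id}, the monoid
$\N$, and hence $\M$, satisfies the image under $\theta$ of the identity
\[
x^m\cdot x^{m-1}y\cdot x^m\cdot x^{m-1}z\cdot x^m\bumpeq
x^m\cdot x^{m-1}z\cdot x^m\cdot x^{m-1}y\cdot x^m.
\]
Since $\theta$ is faithful, $\M$ satisfies this identity itself. Erasing $x$ gives
$yz\bumpeq zy$. But a commutative monoid does not preserve alternation.
\end{proof}

\section{The finite basis problem}\label{sec:fbp}

It remains to check that our monoids preserve alternation. A monoid has this
property as soon as one of its submonoids or morphic images has it. It also has
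the property if it contains a \emph{Brandt pair}, by which we mean elements $c,d$
such that a word in $x,y$ can take a power of $cd$ as its value at $x=c$, $y=d$
only if it is a power of $xy$.

\subsection{Cobordism and partition monoids}\label{sub:main}

\begin{Lemma}\label{lem:pairs}
The monoid $\Cob_1$ and the monoids $\PP_n$ with $n\ge2$ contain Brandt pairs.
\end{Lemma}

\begin{proof}
Let $\kappa_{ij}\in\Cob_1$ consist of a component of genus $i$ on the incoming
circle and a component of genus $j$ on the outgoing circle. Then
$\kappa_{ij}\kappa_{\ell m}$ is $\kappa_{im}$ together with a closed surface of
genus $j+\ell$. Take $c:=\kappa_{01}$ and $d:=\kappa_{10}$. The empty word has the
cylinder as its value. The value of a non-empty word shows its first and its last
letter, and it contains a torus exactly when the word has a factor $xx$ or $yy$.
So $c,d$ is a Brandt pair.

In $\PP_n$, let $c$ and $d$ be the partitions whose only non-singleton blocks are
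$\{1,2'\}$ and $\{2,1'\}$, respectively. Words with a factor $xx$ or $yy$ have
values of rank $0$. The values $1,c,d,cd,dc$ are distinct and have positive rank,
and $cdc=c$, $dcd=d$. So $c,d$ is a Brandt pair. (It generates the six-element
Brandt monoid, which explains the name.)
\end{proof}

We can now prove the main theorem.

\begin{Thm}[Auinger and Volkov]\label{thm:main}
The following monoids have infinite axiomatic rank, and so are non-finitely
based:
\begin{enumerate}
\item $\Cob_n$ and $\ol{\Cob_n}$ for every $n\ge1$;
\item $\Cob^\circ_n$ and $\ol{\Cob^\circ_n}$ for every $n\ge2$;
\item $\PP^{\mathrm d}_n$ and $\ol{\PP^{\mathrm d}_n}$ for every $n\ge2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Each of these monoids is a morphic image of a submonoid of $\N:=\ol{\Cob_n}$, so it
satisfies all identities of $\N$. It maps onto $\PP_n$ if $n\ge2$ and contains
$\Cob_1$ if $n=1$, so it preserves alternation by Lemma~\ref{lem:pairs}. Apply
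Theorem~\ref{thm:criterion} to the morphism $\N\to\PP_n$ of
Proposition~\ref{prop:cob}.
\end{proof}

\subsection{Monoids of annular type}\label{sub:ann}

\begin{Thm}[Auinger and Volkov]
The following monoids and their regular extensions have infinite axiomatic rank:
\begin{enumerate}
\item $\tAnn^\circ_n$ and $\fAnn^\circ_n$ for $n\ge2$, which for odd $n$ are
$\tAnn_n$ and $\fAnn_n$;
\item $\LL_n$ for $n\ge2$, and $\LL^\flat_n$ for $n\ge3$;
\item $\aTL^{\mathrm d}_n$ and $\aTL_n$ for $n\ge2$, and $\aTL^{\mathrm e}_n$ for
$n\ge3$.
\end{enumerate}
\end{Thm}

\begin{proof}
Each monoid in question is a morphic image of a submonoid of one of the monoids in
Proposition~\ref{prop:ann}. So Theorem~\ref{thm:criterion} applies once we know
that alternation is preserved. By passing to submonoids and morphic images, we
reduce this to five cases. Let $h_i$ be the \emph{hook} that joins $i$ to $i+1$ and
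$i'$ to $(i+1)'$ by short strings, with indices taken modulo $n$, and has straight
strings elsewhere.

\emph{Items \textup{(1)} and \textup{(2)} with $n\ge3$.} We have $h_1h_2h_1=h_1$
and $h_2h_1h_2=h_2$, while $h_1^2$ and $h_2^2$ contain a circle. All products of
$h_1,h_2$ have positive rank, and $1,h_1,h_2,h_1h_2,h_2h_1$ are distinct and have
no circles. So $h_1,h_2$ is a Brandt pair.

\emph{The monoid $\LL_2$.} Let $\kappa_{ij}$ be $h_1$ with $i$ empty circles inside
its incoming arc and $j$ inside its outgoing arc. Then
$\kappa_{ij}\kappa_{\ell m}$ is $\kappa_{im}$ together with a circle around
$j+\ell$ empty circles. As in Lemma~\ref{lem:pairs}, $\kappa_{01},\kappa_{10}$ is a
Brandt pair.

\emph{The monoid $\fAnn^\circ_2$.} Let $\zeta$ be the rotation by one step, and let
$o_1,o_2$ be the identity diagram with a circle in one or the other region. The
rotation interchanges the regions. So the value of a word $w$ at $x=o_1\zeta$,
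$y=\zeta$ is $o_1^eo_2^f\zeta^{|w|}$, where $e$ and $f$ count the occurrences of $x$
in odd and in even positions. This value determines $e$, $f$ and $|w|$, and $e=i$,
$f=0$, $|w|=2i$ force $w=(xy)^i$.

\emph{The monoids $\aTL^{\mathrm e}_n$ with $n\ge4$.} Take $c:=h_1h_2h_3$ and
$d:=h_3h_2h_1$. Then $cdc=c$ and $dcd=d$. The elements $1,c,d,cd=h_1,dc=h_3$ are
distinct and have rank at least $n-2$, while $c^2=d^2=h_1h_3$ has rank $n-4$. So
$c,d$ is a Brandt pair.

\emph{The monoids $\aTL_2$ and $\aTL^{\mathrm e}_3$.} Each has idempotents $c,d$
such that $dc$ has infinite order. In $\aTL_2$, take $c:=h_1$ and $d:=h_2$; their
product contains a non-contractible circle. In $\aTL^{\mathrm e}_3$, take $c:=h_3$
and $d:=h_1h_2$; on the universal cover, with the points numbered by integers,
$(dc)^i$ joins $3$ to $(5-6i)'$ for $i\ge1$. Now suppose that $(xy)^i\bumpeq w$
holds. Substituting $dc$ for both letters gives $|w|=2i$. The value of $ywx$ at
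$x=c$, $y=d$ is $(dc)^{j+1}$, where $j$ is the number of factors $xy$ in $w$. Hence
$j=i$, and $w=(xy)^i$.
\end{proof}

\subsection{Adding involutions}
The monoids of Theorem~\ref{thm:main} carry two involutions. The
\emph{reflection} $^\sigma$ interchanges incoming and outgoing vertices, and the
\emph{rotation} $^\rho$ also reverses their numbering. Both keep the labels and
the counts of closed components. Identities may now contain starred letters
$x^*$, and a word without them is called \emph{plain}. Deductions still consist of
steps \eqref{eq:step}, provided that substitutions commute with $^*$ and the
basis is closed under $^*$.

\begin{Thm}[Auinger and Volkov]
Each monoid in Theorem~\textup{\ref{thm:main}} has infinite axiomatic rank as an
involutory semigroup, with respect to both $^\sigma$ and $^\rho$.
\end{Thm}

\begin{proof}
Let $\M$ be one of these monoids, and write $^*$ for the chosen involution. We
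first find $\tau\in\M$ such that no product of $\tau$ and $\tau^*$ with a factor
$\tau\tau^*$ is a power of $\tau$. It is enough to find one in an involutory
submonoid or morphic image.

For $n=1$, take $\tau:=\kappa_{01}\in\Cob_1$. Then $\tau\tau^*$ has a closed
component of genus $2$, and the powers of $\tau$ have none. For $n\ge2$ and
$^\rho$, take the idempotent $\tau\in\PP_n$ with blocks $\{1\}$, $\{1'\}$ and
$\{i,i'\}$ for $i\ge2$. Then $\tau\tau^\rho$ has smaller rank than $\tau$.

For $n\ge2$ and $^\sigma$, let $\pi$ have the blocks $\{1,2,1'\}$, $\{2'\}$ and
$\{i,i'\}$ for $i\ge3$. In $\PP^{\mathrm d}_n$, the element $\tau:=(\pi,0)$ is
idempotent, while forming $\tau\tau^\sigma$ creates a dead block. In
$\Cob^\circ_n$, the element $\tau:=(\pi^*,0)$ is idempotent, while
$\tau\tau^\sigma$ has label $1$ on the block containing $1$ and $1'$. Further
factors $\tau$ or $\tau^\sigma$ cannot decrease this count or this label.

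It follows that if one side of an identity of $\M$ is plain, then so is the other.
Otherwise we could identify all letters with $x$, multiply by $x$ on the left, and
obtain an identity between a power of $x$ and a word containing $xx^*$.

In the proof of Lemma~\ref{lem:decode}, all words of the deduction are therefore
plain, and Lemma~\ref{lem:closed} applies to them. If both $x$ and $x^*$ occur in
$uv$, then $x\varphi$ and $(x\varphi)^*$ are both plain, hence empty. So at most $k$
of the letters in $uv$, starred or not, have non-empty images, and $\psi$, defined
on the letters of $uv$ as before, extends to a substitution commuting with $^*$.
Thus Lemma~\ref{lem:decode} holds for involutory bases. The proofs of
Theorems~\ref{thm:criterion} and~\ref{thm:main} now apply without change.
\end{proof}

\end{document}
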